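\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Exact Lyapunov Exponents and Their Sum for Hard Spheres near Jamming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinetic theory gives the sum of the positive Lyapunov exponents of a hard sphere system at low density, by means of closure approximations for the radius of curvature matrices. We determine these matrices exactly in the limit of high density. Take a jammed packing of any finite number of spheres in any dimension $d\ge2$, possibly with rattlers, and reduce the diameters by a fraction $\delta$. We prove that the inverse radius of curvature matrix, multiplied by $\delta^{1/2}$, converges in mean square to an explicit function of the velocities. The Kolmogorov-Sinai entropy therefore diverges as $\delta^{-1/2}$ with an explicit coefficient. Under a mild condition on the contact directions, this coefficient does not depend on the structure of the packing. If in addition there are no rattlers, all positive exponents become equal, and their common value is fixed by the pressure. No assumption of molecular chaos or ergodicity is made.
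\end{abstract}

\maketitle

\section{Introduction}

The theory of chaos in hard sphere systems goes back to Sinai, who described the separation of nearby trajectories by the curvature of an expanding wave front \cite{sinai}. The mean trace of this curvature is the sum of the positive Lyapunov exponents. By Pesin's formula this sum is the Kolmogorov-Sinai (KS) entropy, $h_{KS}$ \cite{ks,chernov}. The curvature depends on the whole past of every particle, so it is difficult to extract a number from the formula. Wojtkowski obtained a rigorous lower bound \cite{wojt}, and Chernov has reviewed the exact results \cite{chernov}.

For dilute gases, van Beijeren, Dorfman, Posch, and Dellago found
\begin{equation}
h_{KS}/N\simeq \tfrac12(d-1)\,\nu\,[-\ln\tilde n+b],
\label{dilute}
\end{equation}
where $\nu$ is the collision frequency and $\tilde n$ the reduced density \cite{vbdp}. Dorfman, Latz, and van Beijeren then expressed $h_{KS}$, at any density, through the stationary distribution of the radius of curvature (ROC) matrices. They derived a BBGKY hierarchy for this distribution \cite{dlvb}. To solve it they neglected correlations between colliding particles and approximated the restituting collisions, and so recovered Eq.~(\ref{dilute}). De Wijn and van Beijeren later improved the estimates of $b$ \cite{dewijn}.

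Reference \cite{dlvb} left the extension to high densities and glassy states as a problem for future work. Simulations show that the exponents diverge at close packing, and that the small exponents grow faster with density than the large ones \cite{dph,bp}. For planar billiards with slightly curved walls, Benettin observed numerically that the exponent follows a square root law \cite{benettin}. We know of no published determination of the high density asymptotics for hard spheres.

Here we solve the problem in this limit, for the deterministic dynamics and without a closure. Consider $N$ spheres of mass $m$ and total energy $E$ that would be jammed at diameter $\sigma_J$. Give them diameter $\sigma=\sigma_J(1-\delta)$, and put $D=d(N-1)$. For packings without rattlers, under a mild condition stated in Sec.~III, we prove that as $\delta\to0$
\begin{equation}
\lambda_1\sim\dots\sim\lambda_{D-1}\sim\lambda_*\equiv
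\left[\frac{8(d-1)E}{(D-1)\,m\sigma_J^2\,\delta}\right]^{1/2},
\qquad h_{KS}\sim(D-1)\lambda_* .
\label{main}
\end{equation}
Thus we obtain each exponent as well as the sum. The formula is the same for crystalline and amorphous packings. We also find $h_{KS}$ for all other jammed packings, including those with rattlers. The number $N$ is arbitrary but is held fixed as $\delta\to0$, as in Salsburg and Wood's theory of the equation of state \cite{sw}.

The mechanism is as follows. Near jamming the configuration space is almost a polytope \cite{sw}. Each collision adds a little curvature to the wave front and also reflects it. Very many reflections occur in one Lyapunov time, and they spread the added curvature evenly over all directions. To prove this we need an averaging theorem for tensors carried along a billiard orbit in a polytope. We obtain it by adapting the method of OpenAI's recent proof that irrational triangular billiards are ergodic \cite{oai}.

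Section II introduces the curvature matrix and derives a sum rule valid at every density. Section III describes nearly jammed packings and states the main theorem. In Sec.~IV we compute the time average of the curvature supplied by collisions. In Sec.~V we use this average to find the stationary curvature. Section VI compares the result with the hierarchy method and lists open questions. Two proofs are given in the Appendices.

\section{The Curvature of Trajectory Bundles}

The spheres move on a flat torus of dimension $d\ge2$ and volume ${\cal V}$. We assume that every closed geodesic of the torus is longer than two diameters, so that two spheres have at most one contact. We set the total momentum to zero and identify configurations that differ by a translation. The system is then a billiard in $D$ dimensions, with velocity $v=(v_1,\dots,v_N)$ and $|v|^2=2E/m$.

Let $Q$ be a union of connected components of the configuration space. Angular brackets denote the average over $Q$ and the direction of $v$, both with uniform measure. Almost every orbit exists for all times, and in a finite time it has finitely many collisions, all binary and nongrazing. If a quantity $a$ is summed over collisions, its mean per unit time is given by the standard flux formula \cite{chernov},
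\begin{equation}
{\cal R}[a]=\frac1{|Q|}\int_{\partial Q}\av{|v\cdot n|\,\Theta(-v\cdot n)\,a}_v ,
\label{flux}
\end{equation}
where $n$ is the inward unit normal and $\Theta$ is the step function. For matrices we use the norm $\|M\|^2=\Tr M^TM$.

Suppose that $i$ and $j$ collide, and let $\hat\sigma$ be the unit vector from $j$ to $i$. The only nonzero components of $n$ are $\hat\sigma/\sqrt2$ on $i$ and $-\hat\sigma/\sqrt2$ on $j$. Let $S$ be the orthogonal projector onto the vectors with components $x$ on $i$ and $-x$ on $j$, where $x\perp\hat\sigma$. Then $\Tr S=d-1$ and $Sn=0$.

In free flight, the deviations $\xi$ in position and $\zeta$ in velocity obey $\dot\xi=\zeta$ and $\dot\zeta=0$. The collision rule of Refs.~\cite{dph,dlvb} becomes, in this notation,
\begin{equation}
v'=Rv,\qquad \xi'=R\xi,\qquad \zeta'=R(\zeta+K\xi),\qquad R=1-2nn^T,
\end{equation}
with the collision matrix
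\begin{equation}
K=\frac{2\sqrt2}{\sigma}\,\frac{k(v)}{|v\cdot n|},\qquad
k(v)=J^TSJ,\qquad J=(v\cdot n)1-vn^T .
\label{K}
\end{equation}
Thus $K\ge0$ and $Kv=0$. We also have
\begin{equation}
\Tr k(v)=(d-1)(v\cdot n)^2+|Sv|^2,\qquad k(Rv)=Rk(v)R .
\label{trk}
\end{equation}

The two terms of $\Tr k$ have the same average over the directions of $v$. The virial theorem gives the collisional pressure as $p=(m\sigma/d{\cal V})\,{\cal R}[\sqrt2\,|v\cdot n|]$. Therefore Eq.~(\ref{flux}) yields
\begin{equation}
\kappa\equiv{\cal R}[\Tr K]
=\frac{2\sqrt2\,(d-1)|v|^2}{\sigma D}\,\frac{|\partial Q|}{|Q|}
=\frac{4d(d-1)\,p{\cal V}}{m\sigma^2}.
\label{kappa}
\end{equation}

Let $O_t$ be the product of the reflections $R$ up to time $t$, with the latest on the left. We call $O_t^TM(t)O_t$ the value of a matrix $M(t)$ in the \emph{moving frame}. Let $\hat K_j$ be the collision matrix at time $t_j$, in the moving frame just before that collision. The curvature supplied in a time $\tau$ is
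\begin{equation}
C_\tau=\sum_{0<t_j\le\tau}\hat K_j,\qquad \av{\Tr C_\tau}=\kappa\tau .
\label{C}
\end{equation}
For times up to one, the tangent map has operator norm at most $\exp(1+\Tr C_1)$. Hence Oseledets' theorem applies. On the invariant space $\xi,\zeta\perp v$ the exponents are $\pm\lambda_i$, with $\lambda_1\ge\dots\ge\lambda_{D-1}\ge0$. They may depend on the initial point, and $h_{KS}=\av{\sum_i\lambda_i}$.

A bundle of trajectories with $\zeta=U\xi$ evolves by
\begin{equation}
\dot U=-U^2\ \ \text{in free flight},\qquad U'=R(U+K)R\ \ \text{at a collision}.
\label{riccati}
\end{equation}
Both steps preserve the order of nonnegative symmetric matrices. So the solution started from $U=0$ at time $-t$ increases with $t$. It is bounded by the inverse of the time since the last collision. Its limit as $t\to\infty$ is Sinai's curvature matrix, which from now on we call $U$. It is a function on phase space, it solves Eq.~(\ref{riccati}), and it satisfies $U\ge0$ and $Uv=0$. Apart from the neutral directions, the ROC matrices $\rho_{ij}$ of Ref.~\cite{dlvb} are the blocks of its inverse.

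\begin{proposition}
Let $P$ be the projector onto $v^\perp$. For every $N$, every density, and every constant $\lambda$,
\begin{equation}
h_{KS}=\av{\Tr U},\qquad \av{\Tr U^2}=\kappa,\qquad
\av{\max_i(\lambda_i-\lambda)^2}\le\av{\|U-\lambda P\|^2}.
\label{sumrule}
\end{equation}
\end{proposition}

\begin{proof}
Equation (\ref{riccati}) gives
\[
\int_0^t\Tr U^2\,dt'=\Tr U(0)-\Tr U(t)+\Tr C_t .
\]
Drop the negative term, divide by $t$, and use the ergodic theorem. This gives $\av{\Tr U^2}\le\kappa$, so $U$ is integrable. Averaging the displayed identity now gives equality.

The space of pairs $(\xi,U\xi)$ with $\xi\perp v$ is invariant and Lagrangian. On it $|\xi|$ is continuous in time, and $d\ln|\xi|/dt=\xi\cdot U\xi/|\xi|^2\ge0$. By symplectic duality, the exponents on the quotient are the negatives of those on this space. Hence this space carries $\lambda_1,\dots,\lambda_{D-1}$. Their sum is the time average of $\Tr U$, and each $|\lambda_i-\lambda|$ is at most the time average of $\|U-\lambda P\|$. Jensen's inequality completes the proof.
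\end{proof}

With $\lambda_p=[\kappa/(D-1)]^{1/2}$, it follows that
\begin{equation}
(D-1)\lambda_p-h_{KS}=\frac{\av{\|U-\lambda_pP\|^2}}{2\lambda_p}\ge0 .
\label{bound}
\end{equation}
Thus the pressure bounds the entropy at every density. This is the hard sphere form of an inequality of Freire and Ma\~n\'e for geodesic flows \cite{fm}. For the packings of Eq.~(\ref{main}) we shall show that it becomes sharp.

\section{Nearly Jammed Packings}

Fix a packing of spheres of diameter $\sigma_J$. It consists of a backbone of $N_b\ge2$ spheres and of $N-N_b$ rattlers, which touch no other sphere. Let $V$ be the space of backbone displacements $q=(q_i)$ with $\sum_iq_i=0$. It is a subspace of $\mathbb R^D$ of dimension $D_b=d(N_b-1)$. We write $w$ for the orthogonal projection of $v$ onto $V$.

A contact $c=(i,j)$ has a unit direction $e_c$, pointing from $j$ to $i$. We define $n_c$, $S_c$, $R_c$, and $k_c(v)$ as in Sec.~II, with $\hat\sigma=e_c$. Note that $n_c\in V$, that $k_c(v)=k_c(w)$, and that this matrix vanishes on $V^\perp$.

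We call the packing \emph{jammed} if $q=0$ is the only vector in $V$ with $n_c\cdot q\ge0$ for all $c$. This is the usual collective jamming of the backbone in a fixed box \cite{donev}. We call the packing \emph{indecomposable} if $\mathbb R^d$ has no nontrivial orthogonal splitting such that every $e_c$ lies in one of the two summands. Any packing with $d+1$ mutually touching spheres is indecomposable. The triangular, fcc, and hcp packings on commensurate tori have both properties.

For a jammed packing, the set
\begin{equation}
\Pi=\{q\in V:\ 1+\sqrt2\,n_c\cdot q>0\ \text{ for all }c\}
\end{equation}
is a bounded polytope. Its bounding hyperplanes are distinct, and all are tangent to the sphere $|q|=1/\sqrt2$. So each contact gives a facet $F_c$ of positive area, and
\begin{equation}
\sum_c|F_c|=\sqrt2\,D_b\,|\Pi| .
\label{area}
\end{equation}
Let $G\subset O(V)$ be the closure of the group generated by the $R_c$, acting trivially on $V^\perp$. With $dg$ its normalized Haar measure, define
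\begin{equation}
A(v)=\sqrt2\sum_c\frac{|F_c|}{|\Pi|}\int_G g^Tk_c(gv)\,g\;dg .
\label{A}
\end{equation}
This nonnegative matrix is a quadratic polynomial in $v$. It is \emph{equivariant}, meaning that $A(gv)=gA(v)g^T$ for $g\in G$.

Now reduce the diameter to $\sigma_J(1-\delta)$. Let $Q_\delta$ be the component of configuration space that contains the packing, and take averages over $Q_\delta$ at fixed energy.

\begin{theorem}
The following statements hold as $\delta\to0$.

{\rm(a)} For every jammed packing,
\begin{equation}
\av{\big\|\sigma_J\sqrt\delta\,U-A(v)^{1/2}\big\|^2}\to0,\qquad
\sigma_J\sqrt\delta\;h_{KS}\to\av{\Tr A(v)^{1/2}} .
\label{thma}
\end{equation}

{\rm(b)} If the packing is also indecomposable and $D_b\ge5$, then
\begin{equation}
A(v)=\frac{4(d-1)}{D_b-1}\left(|w|^2\,1_V-ww^T\right),
\label{Aiso}
\end{equation}
where $1_V$ is the projector onto $V$, and
\begin{equation}
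h_{KS}\sim\left[\frac{8(d-1)(D_b-1)E}{m\sigma_J^2\,\delta}\right]^{1/2}
\frac{\Gamma(\frac{D_b+1}2)\,\Gamma(\frac D2)}{\Gamma(\frac{D_b}2)\,\Gamma(\frac{D+1}2)} .
\label{thmb}
\end{equation}

{\rm(c)} If in addition there are no rattlers, then
\begin{equation}
\av{\max_{1\le i\le D-1}\left(\lambda_i/\lambda_*-1\right)^2}\to0,\qquad \lambda_p/\lambda_*\to1 .
\end{equation}
\end{theorem}

We begin the proof with the shape of $Q_\delta$. Set $\sigma_J=1$. Write the backbone positions as $r_i^0+r+\delta q_i$, where $r_i^0$ are the jammed positions, $r$ is a common translation, and $q\in V$. Write the rattler positions as $r+y_a$. In the coordinates $(q,y)$ the kinetic metric is an orthogonal sum of two constant metrics.

Next multiply all lengths by $1/\delta$, and choose the unit of time so that $|v|=1$. We keep these units until the last paragraph of Sec.~V. Now $\dot q=w$ and $\dot y=O(\delta)$, and the diameter in Eqs.~(\ref{K}) and (\ref{kappa}) is $(1-\delta)/\delta$. The first claim in Eq.~(\ref{thma}) becomes
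\begin{equation}
\av{\|W-A^{1/2}\|^2}\to0,\qquad W\equiv U/\sqrt\delta .
\label{goal}
\end{equation}
Constants below may depend on the packing, but not on $\delta$.

The spheres of contact $c$ are separated when
\begin{equation}
\phi_c^\delta(q)\equiv\delta^{-1}\big(|e_c+\delta(q_i-q_j)|-1+\delta\big)>0 .
\end{equation}
This function is at least $1+\sqrt2\,n_c\cdot q$. On bounded sets the difference and its first derivatives are $O(\delta)$. At each point of the boundary of $2\Pi$, some $\phi_c^\delta$ is therefore negative when $\delta$ is small. So the backbone cannot leave $2\Pi$, and no other backbone pairs can collide.

Let $Q_\delta^*$ be the set of all allowed $(q,y)$ with $q\in2\Pi$. It is a union of components. Let $\Omega$ be the set of $y$ for which every rattler has positive clearance at $\delta=0$. If there are no rattlers, $\Omega$ is a point. We need four facts.

(i) The indicator of $Q^*_\delta$ tends almost everywhere to that of $\Pi\times\Omega$. This follows from the convergence of the constraints.

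(ii) The area of the backbone faces of $Q_\delta^*$, divided by $|Q_\delta^*|$, tends to $\sqrt2D_b$. Indeed, the surface $\phi_c^\delta=0$ is a graph that converges in $C^1$ to the hyperplane of $F_c$. The indicator of the other constraints converges almost everywhere on it. Now use dominated convergence and Eq.~(\ref{area}).

(iii) The area of the faces that involve a rattler, divided by $|Q^*_\delta|$, is $O(\delta)$. With the other variables fixed, such a face lies on a sphere in the position of that rattler. The ratio is thus bounded in the original units, and the rescaling multiplies it by $\delta$.

(iv) The ratio $|Q_\delta|/|Q_\delta^*|$ is bounded below. This is because $Q_\delta$ contains the product of $\Pi$ with a fixed neighborhood of the given rattler positions.

By Eq.~(\ref{flux}), backbone collisions in $Q_\delta$ have mean rate $O(1)$, and rattler collisions have mean rate $O(\delta)$.

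\section{The Time Average of the Collision Matrices}

Consider first the billiard in $\Pi$, with phase point $z=(q,w)$ and flow $\Phi_t$. A matrix field $f(z)$ is called \emph{parallel} if $f(\Phi_tz)=O_tf(z)O_t^T$ along almost every orbit.

\begin{lemma}\label{parallel}
In a bounded convex polytope, every bounded measurable parallel field agrees almost everywhere with a function of $w$ alone.
\end{lemma}

The proof is in Appendix A. To a collision with the facet $F_c$ we attach the matrix
\[
K^0=2\sqrt2\,k_c(w)/|w\cdot n_c| ,
\]
which is the limit of $K/\delta$. We form $C^0_\tau$ from these matrices as in Eq.~(\ref{C}). Equations (\ref{flux}), (\ref{trk}), and (\ref{area}) give
\begin{equation}
\av{\Tr C^0_\tau}/\tau=\av{\Tr A}=4(d-1)\av{|w|^2}.
\label{trA}
\end{equation}

\begin{lemma}\label{average}
As $\tau\to\infty$, $C_\tau^0/\tau$ converges to $A(w)$ in $L^1$.
\end{lemma}

\begin{proof}
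We have $C^0_\tau(q,sw)=s\,C^0_{s\tau}(q,w)$ for $s>0$. By dominated convergence it is therefore enough to treat $|w|=1$.

The flow $(z,g)\mapsto(\Phi_tz,O_tg)$ preserves the product of Liouville and Haar measure. The matrix $g^TC_\tau^0(z)g$ is integrable and is additive along this flow. By the ergodic theorem, $C^0_\tau/\tau$ converges almost everywhere and in $L^1$ to a parallel field $\bar A$. Lemma~\ref{parallel}, applied to $\bar A/(1+\|\bar A\|)$, shows that $\bar A$ depends only on $w$.

Orbit segments with a single collision then give $\bar A(R_cw)=R_c\bar A(w)R_c$, for every $c$ and almost every $w$. Since $O(V)$ acts continuously on $L^1$, the field $\bar A$ is equivariant under all of $G$.

Let $\Psi(w)$ be any bounded equivariant field. Then $\Tr\Psi(w)\hat K_j^0=\Tr\Psi(w_j)K_j^0$, where $w_j$ is the velocity before the $j$th collision. By Eq.~(\ref{flux}),
\[
\av{\Tr\Psi\bar A}={\cal R}[\Tr\Psi K^0]
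=2\sqrt2\sum_c\frac{|F_c|}{|\Pi|}\av{\Theta(-w\cdot n_c)\Tr\Psi k_c}.
\]
By Eq.~(\ref{trk}), $\Tr\Psi k_c$ is unchanged under $w\mapsto R_cw$, so we may replace $\Theta$ by $1/2$. Substituting $gw$ for $w$ and averaging over $G$ turns the right side into $\av{\Tr\Psi A}$. The choice $\Psi=(\bar A-A)/(1+\|\bar A-A\|)$ now gives $\bar A=A$.
\end{proof}

We next transfer this result to the spheres. The two dynamics need only be compared over a fixed time.

\begin{lemma}\label{transfer}
For the hard sphere flow in $Q_\delta$,
\begin{equation}
\lim_{\tau\to\infty}\limsup_{\delta\to0}\av{\Big\|\frac{C_\tau}{\delta\tau}-A(v)\Big\|}=0 .
\label{lln}
\end{equation}
Moreover, let $\omega_\delta\ge0$ be uniformly bounded functions with $\av{\omega_\delta}\to0$. Then for fixed $\tau$,
\begin{equation}
\av{\omega_\delta\Tr C_\tau}/\delta\to0 .
\label{ui}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\tau$ and use the fixed measure $dq\,dy\,dv$. Extend $C_\tau$ by zero outside $Q_\delta^*$, and $C^0_\tau$ by zero outside $\Pi\times\Omega$.

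For almost every initial point over $\Pi\times\Omega$, the polytope orbit has finitely many collisions up to time $\tau$. All are transversal and interior to facets, and none occurs at time $\tau$. For small $\delta$ no rattler collides during this time, because the spheres move by $O(\delta)$ diameters. By the implicit function theorem the backbone has the same sequence of collisions as the polytope orbit, with converging times, normals, and velocities. Together with (i), this gives $C_\tau/\delta\to C^0_\tau$ almost everywhere.

The integrals of the traces also converge. To see this, apply Eq.~(\ref{kappa}) to $Q_\delta^*$, use (ii) and (iii), and compare with Eq.~(\ref{trA}), in which $\av{|w|^2}=D_b/D$. Scheff\'e's lemma now shows that the traces converge in $L^1$. Since $\|C_\tau\|\le\Tr C_\tau$, the matrices converge in $L^1$ as well. In particular they are uniformly integrable.

By (iv), the probability measure on $Q_\delta$ has uniformly bounded density with respect to $dq\,dy\,dv$. Uniform integrability therefore gives Eq.~(\ref{ui}). The $L^1$ convergence, with (i) and Lemma~\ref{average}, gives Eq.~(\ref{lln}).
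\end{proof}

Taking the trace in Eq.~(\ref{lln}) and using Eqs.~(\ref{C}) and (\ref{sumrule}), we obtain
\begin{equation}
\av{\Tr W^2}=\kappa/\delta\to\av{\Tr A}.
\label{second}
\end{equation}

\section{The High Density Solution}

Lemma~\ref{transfer} suggests that Eq.~(\ref{riccati}) may be replaced by $\dot U=\delta A-U^2$, whose stationary solution is $W=A^{1/2}$. Nearly grazing collisions complicate the argument, because they make $K$ arbitrarily large. We control them by following a logarithmic determinant, whose derivative with respect to $W$ is bounded.

\begin{lemma}\label{balance}
Let $\Lambda(v)$ be a Lipschitz, equivariant, positive definite matrix field on the unit sphere. Then, as $\delta\to0$,
\begin{equation}
\av{\Tr\,(\Lambda+W)^{-1}(W^2-A)}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $Z=(\Lambda+W)^{-1}$ and $F=\ln\det(\Lambda+W)$. The matrix $Z$ is bounded, and so is $WZ=1-\Lambda Z$. The function $F$ is integrable by Eq.~(\ref{sumrule}). We work in the moving frame on a fixed interval $[0,\tau]$. Constants may depend on $\Lambda$.

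In free flight $\Lambda$ is constant and $\dot W=-\sqrt\delta\,W^2$. Hence
\[
\dot F=-\sqrt\delta\,\Tr ZW^2,\qquad \dot Z=\sqrt\delta\,ZW^2Z=O(\sqrt\delta).
\]
At the $j$th collision $W$ jumps by $\hat K_j/\sqrt\delta$. The field $\Lambda$ jumps by a matrix $\beta_j$ of norm $\|R\Lambda(Rv)R-\Lambda(v)\|$. At a backbone collision $R=R_c+O(\delta)$, so equivariance gives $\beta_j=O(\delta)$. At a rattler collision $\beta_j=O(1)$. From the collision rates of Sec.~III, the sum $\beta=\sum_j\|\beta_j\|$ has mean $O(\delta\tau)$.

Join the values of $\Lambda+W$ before and after each collision by a straight segment, and let $Z_j$ be the average of the inverse along it. The jump of $F$ is exactly $\Tr Z_j(\hat K_j/\sqrt\delta+\beta_j)$. Since the average of $F$ does not change in time,
\begin{equation}
\av{\Tr ZW^2}=\frac1{\delta\tau}\Big\langle\sum_j\Tr Z_j\hat K_j\Big\rangle+O(\sqrt\delta).
\label{stationary}
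\end{equation}
All matrices on these segments are bounded below by a fixed positive multiple of the identity. On such matrices the inverse is bounded and Lipschitz. Therefore
\[
\max_j\|Z_j-Z(0)\|\le\omega_\delta\equiv
\text{const}\times\min\Big\{1,\ \sqrt\delta\,\tau+\frac{\Tr C_\tau}{\sqrt\delta}+\beta\Big\},
\]
and $\av{\omega_\delta}=O(\sqrt\delta\,\tau)$. By Eq.~(\ref{ui}), replacing each $Z_j$ by $Z(0)$ in Eq.~(\ref{stationary}) causes an error that vanishes with $\delta$. It follows that
\[
\limsup_{\delta\to0}\left|\av{\Tr Z(W^2-A)}\right|
\le\text{const}\times\limsup_{\delta\to0}\av{\Big\|\frac{C_\tau}{\delta\tau}-A\Big\|}.
\]
The constant does not depend on $\tau$. Let $\tau\to\infty$ and use Eq.~(\ref{lln}).
\end{proof}

We can now prove part (a) of the Theorem. For $0<\eta\le1$, let $B=(A+\eta^2)^{1/2}$. This field is smooth, equivariant, and positive definite. Put
\[
Z_1=(B+W)^{-1},\qquad Z_2=(2B+W)^{-1}.
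\]
Cyclicity of the trace gives $\Tr(\Lambda+W)^{-1}(W^2-\Lambda^2)=\Tr(W-\Lambda)$, whether or not $\Lambda$ and $W$ commute. Use this with $\Lambda=B$ and $\Lambda=2B$, and write $W-B=Z_2^{-1}-3B$. One finds
\begin{equation}
\Tr Z_2(W-B)^2=\Tr\,(3Z_2-2Z_1)(W^2-B^2),
\end{equation}
since both sides equal $\Tr(W-4B)+9\Tr Z_2B^2$.

On the right, substitute $B^2=A+\eta^2$ and apply Lemma~\ref{balance} twice. The remaining term is at most $2\eta^2\Tr Z_1\le2D\eta$. Thus
\begin{equation}
\limsup_{\delta\to0}\av{\Tr Z_2(W-B)^2}\le2D\eta .
\end{equation}
Since $Z_2\ge1/\Tr(2B+W)$, the Cauchy-Schwarz inequality gives
\[
\av{\|W-B\|}^2\le\av{\Tr(2B+W)}\av{\Tr Z_2(W-B)^2}.
\]
By Eq.~(\ref{second}), the first factor is bounded uniformly in $\delta$ and $\eta$. Also $\|B-A^{1/2}\|\le\sqrt D\,\eta$. Letting $\delta\to0$ and then $\eta\to0$, we get $\av{\|W-A^{1/2}\|}\to0$.

Because $A$ is bounded, this implies $\av{\Tr WA^{1/2}}\to\av{\Tr A}$. Using Eq.~(\ref{second}) again,
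\[
\av{\|W-A^{1/2}\|^2}=\av{\Tr W^2}-2\av{\Tr WA^{1/2}}+\av{\Tr A}\to0 .
\]
This is Eq.~(\ref{goal}). The limit of $h_{KS}$ follows from Eq.~(\ref{sumrule}), and part (a) is proved.

Under the hypotheses of part (b), Appendix B shows that $G=O(V)$. Then $A(w)$ commutes with every orthogonal map of $V$ that fixes $w$, and $A(w)w=0$. So $A(w)$ is a multiple of the projector onto $V\cap w^\perp$. Its trace is a rotation invariant quadratic form, which by Eq.~(\ref{trA}) is $4(d-1)|w|^2$. This proves Eq.~(\ref{Aiso}), and gives
\[
\Tr A^{1/2}=2\,[(d-1)(D_b-1)]^{1/2}\,|w| .
\]

We now return to the original units. The mean of $|w|/|v|$ over the sphere is the ratio of gamma functions in Eq.~(\ref{thmb}), which proves part (b). Without rattlers $w=v$, and Eq.~(\ref{thma}) reads $\av{\|U/\lambda_*-P\|^2}\to0$. The last inequality in Eq.~(\ref{sumrule}) then gives the first claim of part (c). The second claim is Eq.~(\ref{second}). This completes the proof of the Theorem.

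\section{Conclusion}

We have found the stationary curvature matrix and the KS entropy near any jammed packing. For indecomposable packings without rattlers we have also found the whole Lyapunov spectrum. If we put $E=Dk_BT/2$ and let $N_b\to\infty$ after $\delta\to0$, Eq.~(\ref{thmb}) becomes
\begin{equation}
\frac{h_{KS}}{N_b}\sim\frac{2d}{\sigma_J}\left[\frac{(d-1)k_BT}{m\,\delta}\right]^{1/2}.
\label{largeN}
\end{equation}
This is the high density counterpart of Eq.~(\ref{dilute}).

The result also shows which approximations of Ref.~\cite{dlvb} survive at high density. In case (c), with the neutral directions removed, the ROC matrices satisfy
\begin{equation}
\lambda_*\rho_{ij}-\Big[\Big(\delta_{ij}-\frac1N\Big)1-\frac{v_iv_j^T}{|v|^2}\Big]\to0
\end{equation}
in probability. The blocks with $i\ne j$ are typically of relative order $1/N$, so their neglect is justified for large systems in this limit. The collision damping approximation does not carry over. It makes $\rho_{ii}$ comparable to the mean free time, which is of order $\delta$, whereas the true order is $\delta^{1/2}$.

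Three questions remain open.

1) Our estimates are not uniform in $N$. The upper bound in Eq.~(\ref{bound}) holds for every $N$, but we have not proved Eq.~(\ref{largeN}) with the thermodynamic limit taken first.

2) We give no rate of convergence. A rate in Lemma~\ref{average} would be the first step toward the corrections to Eq.~(\ref{main}).

3) When rattlers are present we obtain $U$ and $h_{KS}$, but not the individual exponents. We expect $D_b-1$ of them to become equal and the others to be of smaller order.

\appendix

\section{Proof of Lemma \ref{parallel}}

The proof follows the strategy of Ref.~\cite{oai}, which treats scalar functions on triangles and builds on the work of Forni and Moll cited there. From it we take the cutoff along long orbit segments, the smoothing in position, and the weak convergence of the mixed derivative. To treat tensors in any dimension we use Hermite polynomials in place of angular Fourier modes. Splitting the generator into raising and lowering parts is standard \cite{psu}. The resulting inequality is a local form of velocity averaging \cite{glps}.

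Glue two copies of the polytope along corresponding facets, and remove the faces of codimension two or more. The result is a flat manifold ${\cal M}$ of dimension $D_b$. A chart across a facet is obtained by reflecting one copy. Geodesics project to billiard orbits, and parallel transport along them is $O_t$. A parallel field thus lifts to a tensor field $f(x,w)$ whose components in flat charts are constant along geodesics. We extend $f$ from $|w|=1$ by making it independent of $|w|$ for $|w|\le1$, and zero for $|w|>1$.

In this Appendix, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$, with volume measure in $x$ and standard Gaussian measure in $w$. The geodesic flow preserves this measure. We write $\nabla=(\partial_i)$ for the gradient in $x$ in flat charts, and $X=w\cdot\nabla$.

\subsection{An inequality}

Let $u$ be a tensor field supported in $|w|\le1$ and over a compact subset of ${\cal M}$. Assume that $u$ and its $x$ derivatives of each order are bounded. Let $u_k$ be its component of Hermite degree $k$ in $w$. We claim that
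\begin{equation}
\sum_{k\ge0}\gamma_k\|\nabla u_k\|^2\le\text{const}\times\|\nabla Xu\|\,\|u\|,\qquad
\gamma_k=\frac{k+1}{\sqrt{k+2}}-\sqrt k>0 .
\label{energy}
\end{equation}

Put $a_i=\partial/\partial w_i$ and $a_i^\dagger=w_i-a_i$. Then $X=X_++X_-$, where $X_+=\sum_ia_i^\dagger\partial_i$ raises the degree by one and $X_-=\sum_ia_i\partial_i$ lowers it by one. These operators do not depend on the chart. They satisfy $X_+^*=-X_-$ and $X_-X_+-X_+X_-=\sum_i\partial_i^2$. Write
\[
b_k=\|X_+u_k\|^2,\qquad c_k=\|X_-u_k\|^2,\qquad g_k=\|\nabla u_k\|^2 .
\]
Integration by parts gives $b_k=c_k+g_k$. On degree $k+1$ the map $\psi\mapsto(a_i\psi)_i$ has norm $\sqrt{k+1}$, and so does its adjoint. Hence $b_k\le(k+1)g_k$, that is, $c_k\le kg_k$.

With $u_{-1}=0$, define
\[
I_k=\frac{\big((Xu)_k,\ X_+u_{k-1}-X_-u_{k+1}\big)}{\sqrt{k+1}}
=\frac{b_{k-1}-c_{k+1}}{\sqrt{k+1}} .
\]
In the first expression, move the $x$ derivative onto $(Xu)_k$. Since $\sum_i\|a_i^\dagger u_{k-1}\|^2=(k-1+D_b)\|u_{k-1}\|^2$, this gives
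\[
|I_k|\le\text{const}\times\|\nabla(Xu)_k\|\,\big(\|u_{k-1}\|+\|u_{k+1}\|\big).
\]
So $\sum_k|I_k|$ is bounded by the right side of Eq.~(\ref{energy}). The second expression gives
\[
\sum_{k=0}^LI_k=\sum_{k=0}^{L-1}\left[\frac{b_k}{\sqrt{k+2}}-\frac{c_k}{\sqrt k}\right]
-\frac{c_L}{\sqrt L}-\frac{c_{L+1}}{\sqrt{L+1}},
\]
where the term containing $c_0=0$ is omitted. Each bracket is at least $\gamma_kg_k$, because $b_k=c_k+g_k$ and $c_k\le kg_k$. The last two terms have total size at most $\sqrt{L+1}\,(g_L+g_{L+1})$. This tends to zero along a subsequence, since $\sum_kg_k<\infty$. Equation (\ref{energy}) follows.

\subsection{Approximation of a parallel field}

Let $\varrho(x)$ be the distance to the removed faces. They have codimension at least two, so the set $\varrho\le\ell$ has volume $O(\ell^2)$. Fix $s>0$. For small $\ell$, define
\[
t_\ell(x,w)=\inf\{|t|:\ \varrho(x(t))\le4\ell\},\qquad \chi_\ell=\min\{1,\ \ell\,t_\ell/s\}.
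\]
The field $\chi_\ell f$ vanishes where $\varrho\le4\ell$. The cutoff $\chi_\ell$ is Lipschitz along orbits, with constant $\ell/s$. So the distribution $X(\chi_\ell f)$ is a bounded function of size $O(\ell/s)$.

Suppose that $\chi_\ell<1$ and $|w|\le1$. Then the orbit has $\varrho\le5\ell$ at one of the times $j\ell$, where $j$ is an integer with $|j|\le s/\ell^2+1$. By invariance, the set of such points has measure $O(s+\ell^2)$. Therefore
\begin{equation}
\|\chi_\ell f-f\|^2=O(s+\ell^2).
\label{close}
\end{equation}

Let $u^\ell$ be the convolution of $\chi_\ell f$ in $x$ with a smooth radial kernel of unit mass and radius $\ell$. Where $\varrho(x)>2\ell$, this is defined by pulling the field back with the exponential map at $x$, which is a local isometry on the ball of radius $2\ell$. The result vanishes where $\varrho<3\ell$, and we extend it by zero. Convolution commutes with $X$ in flat charts. Hence, pointwise,
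\[
u^\ell=O(1),\qquad Xu^\ell=O(\ell/s),\qquad \nabla Xu^\ell=O(1/s).
\]

Let $\ell\to0$ at fixed $s$. The last two bounds imply that $\nabla Xu^\ell$ tends weakly to zero in $L^2$. Along a subsequence, $u^\ell$ has a weak limit $f^s$. Moving the convolution onto a test function shows that $\chi_\ell f$ has the same weak limit. By Eq.~(\ref{close}), $\|f^s-f\|^2=O(s)$.

By Mazur's lemma, there are finite convex combinations $u$ of the $u^\ell$ for which the pair $(u,\nabla Xu)$ converges strongly to $(f^s,0)$. Equation (\ref{energy}) applies to each of them, so $\nabla u_k\to0$ for every $k$. Hence $\nabla f^s_k=0$ as a distribution. Letting $s\to0$ gives $\nabla f_k=0$ for every $k$. Since the polytope is connected, $f$ does not depend on position. This proves the lemma.

\section{The Reflection Group of a Packing}

We show that $G=O(V)$ for a jammed, indecomposable packing with $D_b\ge5$. Eaton and Perlman proved that if the closed group generated by a set of hyperplane reflections is infinite and irreducible, then it is the whole orthogonal group \cite{ep}. We check these two properties.

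The normals $n_c$ span $V$, because the packing is jammed. Two different contacts share at most one sphere. If they share none, their normals are orthogonal. If they share one, then
\begin{equation}
n_c\cdot n_{c'}=\pm\tfrac12\,e_c\cdot e_{c'} .
\label{gram}
\end{equation}

Suppose that $V=V_1\oplus V_2$ is a nontrivial invariant orthogonal splitting. A subspace invariant under $R_c$ either contains $n_c$ or is orthogonal to it. So the contacts fall into two nonempty classes with mutually orthogonal normals. By Eq.~(\ref{gram}), contact directions of different classes at the same sphere are orthogonal.

Let $P_i$ project $\mathbb R^d$ onto the span of the directions of the first class at sphere $i$. For a contact $c=(i,j)$, we have $P_ie_c=P_je_c=e_c$ in the first class and $P_ie_c=P_je_c=0$ in the second. Hence for every $x\in\mathbb R^d$, the displacement $(P_ix)_i$ is orthogonal to all the normals. It must be a translation, so $P_i$ does not depend on $i$. Its range and kernel then split the contact directions, which contradicts indecomposability. Thus $G$ is irreducible.

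Suppose next that $G$ is finite. An irreducible finite reflection group of rank at least five has type $A$, $B$, $D$, or $E$ \cite{humphreys}. The inner products of its unit normals therefore have absolute value $0$, $1/2$, $1/\sqrt2$, or $1$. By Eq.~(\ref{gram}), contacts with nonorthogonal normals must then have parallel directions. By irreducibility, any two contacts are joined by a chain of such pairs. So all the $e_c$ lie on one line, which contradicts indecomposability. Thus $G$ is infinite, and $G=O(V)$.

\begin{thebibliography}{99}

\bibitem{sinai} Ya.~G. Sinai, Russ. Math. Surveys {\bf 25}(2), 137 (1970).

\bibitem{ks} A. Katok and J.-M. Strelcyn, \emph{Invariant Manifolds, Entropy and Billiards; Smooth Maps with Singularities}, Lecture Notes in Mathematics 1222 (Springer, Berlin, 1986).

\bibitem{chernov} N. Chernov, J. Stat. Phys. {\bf 88}, 1 (1997); ``Entropy values and entropy bounds,'' in \emph{Hard Ball Systems and the Lorentz Gas}, edited by D. Sz\'asz (Springer, Berlin, 2000).

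\bibitem{wojt} M.~P. Wojtkowski, Ergodic Theory Dynam. Systems {\bf 8}, 133 (1988).

\bibitem{vbdp} H. van Beijeren, J.~R. Dorfman, H.~A. Posch, and Ch. Dellago, Phys. Rev. E {\bf 56}, 5272 (1997).

\bibitem{dlvb} J.~R. Dorfman, A. Latz, and H. van Beijeren, Chaos {\bf 8}, 444 (1998); arXiv:chao-dyn/9801014.

\bibitem{dewijn} A.~S. de Wijn, Phys. Rev. E {\bf 71}, 046211 (2005); A.~S. de Wijn and H. van Beijeren, arXiv:1107.1783 (2011).

\bibitem{dph} Ch. Dellago, H.~A. Posch, and W.~G. Hoover, Phys. Rev. E {\bf 53}, 1485 (1996).

\bibitem{bp} H. Bosetti and H.~A. Posch, Commun. Theor. Phys. {\bf 62}, 451 (2014).

\bibitem{benettin} G. Benettin, Physica D {\bf 13}, 211 (1984).

\bibitem{sw} Z.~W. Salsburg and W.~W. Wood, J. Chem. Phys. {\bf 37}, 798 (1962); F.~H. Stillinger and Z.~W. Salsburg, J. Stat. Phys. {\bf 1}, 179 (1969).

\bibitem{oai} OpenAI, ``Ergodicity of triangular billiards with an irrational angle'' (September 2026) and ``Weak mixing of triangular billiards with an irrational angle'' (October 2026), preprints, github.com/openai/math.

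\bibitem{fm} A. Freire and R. Ma\~n\'e, Invent. Math. {\bf 69}, 375 (1982).

\bibitem{donev} A. Donev, S. Torquato, F.~H. Stillinger, and R. Connelly, J. Appl. Phys. {\bf 95}, 989 (2004).

\bibitem{psu} G.~P. Paternain, M. Salo, and G. Uhlmann, Math. Ann. {\bf 363}, 305 (2015), and the work of V. Guillemin and D. Kazhdan cited there.

\bibitem{glps} F. Golse, P.-L. Lions, B. Perthame, and R. Sentis, J. Funct. Anal. {\bf 76}, 110 (1988).

\bibitem{ep} M.~L. Eaton and M.~D. Perlman, Pacific J. Math. {\bf 73}, 73 (1977).

\bibitem{humphreys} J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups} (Cambridge University Press, Cambridge, 1990), Chap.~2.

\end{thebibliography}

\end{document}
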